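\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of blowup for isolated mass groups]{A short proof of blowup for the compressible Navier--Stokes equations with an isolated mass group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xin and Yan that the compressible Navier--Stokes system without heat conduction has no global classical solution when the initial density has an isolated mass group. The boundary of the group is covered by finitely many balls of vacuum. The flow cannot stretch these balls, and projection onto a line then bounds the diameter of the group. Consequently, the radial momentum plus a multiple of the volume is bounded, although its derivative has a positive lower bound. This settles the Cauchy and periodic problems without determining the velocity in the vacuum. One further lemma recovers the result for domains with boundary, with the original constants.
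\end{abstract}

\maketitle

\section{Introduction}

A viscous polytropic gas which does not conduct heat is governed by the system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv T,\qquad (x,t)\in\Omega\times\R_+,\\
&\p_t(\rho E)+\dv(\rho Eu+pu)=\dv(Tu),
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{init}
(\rho,u,e)|_{t=0}=(\rho_0,u_0,e_0),\qquad \rho_0\ge0,\quad e_0\ge 0.
\end{equation}
The domain $\Omega$ is $\R^d$, the torus $\T^d$, or a smooth domain in $\R^d$, and $d\ge2$. The unknowns are the density $\rho$, the velocity $u$ and the specific internal energy $e$, and
\[
E=\tfrac12|u|^2+e,\qquad p=(\gamma-1)\rho e,\qquad
T=2\mu S+\lambda(\dv u)I,
\]
where $S=\frac12(\nabla u+\nabla u^t)$ is the rate of strain. Throughout, the constants satisfy
\begin{equation}\label{coef}
\gamma>1,\qquad \mu>0,\qquad \nu:=2\mu+d\lambda>0.
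\end{equation}

The use of the radial momentum to detect singularities in a compressible fluid goes back to Sideris \cite{Si}. For \eqref{ns}, Xin \cite{X} ruled out non-trivial solutions in $C^1([0,\infty);H^m(\R^d))$, with $m$ large, whose initial density has compact support. Heat conduction was included by Cho and Jin \cite{CJ}, and decaying solutions were treated by Rozanova \cite{R} and by Jiu, Wang and Xin \cite{JWX}. Xin and Yan \cite{XY} showed that no condition at infinity is needed: it suffices that some bounded portion of the gas be surrounded by vacuum. Their notion of an isolated mass group was later adapted to degenerate viscosities by Li, Pan and Zhu \cite{LPZ}, with the initial velocity constant on the boundary of the group. Bian and Li \cite{BL} considered $H^m$ solutions in a half space or outside a ball. For certain data with compactly supported density, $H^m$ solutions do not exist even for a short time \cite{LWX,DLL}. These results do not contain the theorem of Xin and Yan, and we know of no earlier proof of it other than theirs.

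The proof in \cite{XY} rests on a description of the motion of the vacuum. The equation $S=0$ is solved there to give $u=A(t)x+b(t)$ with $A(t)$ antisymmetric. This formula is used twice: to construct, through an auxiliary differential equation, a moving ball which contains the group, and to show that viscosity contributes nothing to the virial identity. We show that both steps can be dropped, and the formula with them. A crude bound on the diameter of the group is enough, and it follows in a few lines from $S=0$ itself.

Section \ref{notation} contains the definitions, the statements and a description of the argument. The main theorem is proved in full in Section \ref{cauchy}. Section \ref{boundary} is needed only for domains with boundary.

\section{Notations and main theorems}\label{notation}

The following two definitions are those of \cite{XY}.

\begin{definition}[Classical solutions]
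A global classical solution is a triple with $\rho\in C^1(\Omega\times[0,\infty))$ and $(u,E)\in C^1([0,\infty);C^2(\Omega))$ which satisfies \eqref{ns} and \eqref{init} pointwise. We understand this regularity locally, so that no bound is imposed at infinity or near $\p\Omega$.
\end{definition}

\begin{definition}[Isolated mass groups]
Let $\Omega\subseteq\R^d$. A pair $(V,U)$ of bounded open subsets of $\Omega$ is an isolated mass group of $\rho_0$ if $U$ is connected and
\[
\overline V\subset U,\qquad \rho_0=0\ \text{ in } U\setminus V,\qquad \rho_0\not\equiv0\ \text{ in }V.
\]
When $\Omega=\T^d$, this is required of the periodic extension of $\rho_0$ to $\R^d$.
\end{definition}

To such a group we attach the quantities
\begin{gather*}
m_0=\int_V\rho_0\,dx,\qquad m_1=\int_V\rho_0u_0\,dx,\qquad m_2=\int_V\rho_0|x|^2dx,\\
x_0=\frac1{m_0}\int_V\rho_0x\,dx,\qquad \bar u=\frac{m_1}{m_0},\qquad m_3=\int_V\rho_0(u_0-\bar u)\cdot x\,dx,
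\end{gather*}
and we write $c=\min\{2,d(\gamma-1)\}$. As in \cite[Section 2]{XY}, it is always assumed that
\begin{equation}\label{m4}
m_4=\int_V\rho_0\Big(\tfrac12|u_0-\bar u|^2+e_0\Big)dx>0 .
\end{equation}

All the statements below are due to Xin and Yan. The first is the main theorem.

\begin{theorem}\label{main}
Let $\Omega=\R^d$ and let \eqref{coef} hold. If $\rho_0$ has an isolated mass group, then \eqref{ns}--\eqref{init} has no global classical solution.
\end{theorem}

It has a periodic counterpart.

\begin{theorem}\label{main2}
The same conclusion holds when $\Omega=\T^d$.
\end{theorem}

In a domain with boundary, the group is required to start far enough from the boundary.

\begin{theorem}\label{main3}
Let $\Omega\subset\R^d$ be a smooth domain, let \eqref{coef} hold, and let $\rho_0$ have an isolated mass group $(V,U)$ with $U\subset B_{R_1}(0)$. Let $T^*$ be the positive root of
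\begin{equation}\label{ts}
m_2+2m_3t+c\,m_4t^2=(2R_1+|x_0|)^2m_0,
\end{equation}
and suppose that
\begin{equation}\label{far}
B_{2R_1+|x_0|+|\bar u|T^*}(0)\subset\Omega .
\end{equation}
Then \eqref{ns}--\eqref{init} has no global classical solution, whatever the boundary conditions.
\end{theorem}

Theorem \ref{main} applies in particular to compactly supported densities.

\begin{corollary}\label{cor}
Let $\Omega=\R^d$ and let \eqref{coef} hold. Suppose that $\rho_0$ has compact support and that the data are non-trivial, in the sense that $m_0,m_4>0$ with the integrals taken over $\R^d$. Then there is no global classical solution.
\end{corollary}

\begin{remark}
Condition \eqref{m4} holds as soon as the initial pressure is positive somewhere in $V$. It cannot be omitted, because $(\rho,u,e)=(\rho_0,0,0)$ is a stationary solution.
\end{remark}

We now describe the proof and its sources. From \cite{X} we take the observation that $S=0$ in vacuum. From \cite{XY} we take the plan of following one group, locating it by its centroid, and bounding the virial from below by $c\,m_4$. These facts are proved again below. The argument departs from \cite{XY} at two points.

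First, we use $S=0$ only to say that the flow preserves lengths in vacuum. We enclose the group in a connected set $W$ whose boundary is covered by finitely many balls of vacuum. At each later time, the projection of the transported set $W(t)$ onto a line is an interval covered by the projections of the transported balls, so its length is bounded. This is the familiar projection argument for comparing the diameter of a connected set with its linear measure; see \cite[Chapter 3]{F} for that comparison. It is indifferent to whether the vacuum is connected. By contrast, $S=0$ gives a rigid motion only on each component of the vacuum, and there may be several, for instance when $V$ and $U$ are concentric shells.

Second, we do not prove that the viscous term $\nu\int_{W(t)}\dv u\,dx$ in the virial identity vanishes. As is familiar from free boundary problems, it is the derivative of $\nu|W(t)|$, and this quantity is already controlled by the diameter. The contradiction then comes from a single first order inequality, and the second moment of the density is not needed.

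\section{Proof of Theorem \ref{main}, Theorem \ref{main2} and Corollary \ref{cor}}\label{cauchy}

Suppose that there is a global classical solution in $\Omega\subseteq\R^d$, and let $(V,U)$ be an isolated mass group. Since $U$ is connected, there is a connected open set $W_0$ with $\overline V\subset W_0\Subset U$. Cover $\p W_0$ by finitely many open balls $D_1,\dots,D_N\Subset U\setminus\overline V$ centered on $\p W_0$, and put
\[
W=W_0\cup D_1\cup\dots\cup D_N,\qquad L=\sum_{i=1}^N\diam D_i .
\]
Then $W$ is open and connected, $\overline V\subset W\Subset U$, and $\p W\subset\bigcup_i\overline{D_i}$.

Let $X$ be the flow, $\p_tX=u(X,t)$ with $X(\alpha,0)=\alpha$, and set $W(t)=X(W,t)$. We work on the largest interval $[0,\tau)$ on which all paths from $\overline W$ exist in $\Omega$. By the continuation theorem for ordinary differential equations,
\begin{equation}\label{cont}
\text{if $\tau<\infty$, no compact subset of $\Omega$ contains $W(t)$ for all $t<\tau$.}
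\end{equation}
Write $D_t=\p_t+u\cdot\nabla$. The Jacobian $J=\det\nabla_\alpha X>0$ satisfies $\p_tJ=J\dv u$, so the mass equation reads $\rho(X,t)J=\rho_0$. Thus $\rho\ge0$ on $W(t)$, vacuum is carried to vacuum, and for every $C^1$ function $f$,
\begin{equation}\label{transport}
\frac d{dt}\int_{W(t)}\rho f\,dx=\int_{W(t)}\rho\,D_tf\,dx,\qquad
\frac d{dt}|W(t)|=\int_{W(t)}\dv u\,dx .
\end{equation}
With $\sigma=T-pI$, the other two equations in \eqref{ns} become
\begin{equation}\label{material}
\rho\,D_tu=\dv\sigma,\qquad \rho\,D_te=\sigma:\nabla u .
\end{equation}

\begin{lemma}\label{vacuum}
Wherever $\rho=0$, one has $S=0$ and $\sigma=0$. Moreover, $\rho e\ge0$ on $W(t)$.
\end{lemma}

\begin{proof}
Written out, the second equation in \eqref{material} is
\[
\rho\big(D_te+(\gamma-1)e\dv u\big)=2\mu\Big|S-\frac{\dv u}{d}I\Big|^2+\frac\nu d(\dv u)^2 .
\]
Where $\rho=0$, both squares vanish, and so does $p$. Along a path on which $\rho>0$, we have $D_te\ge-(\gamma-1)e\dv u$, so $e$ stays nonnegative.
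\end{proof}

The next lemma is all the geometry that we need.

\begin{lemma}[Key estimate]\label{key}
For $0\le t<\tau$, one has $\diam W(t)\le L$.
\end{lemma}

\begin{proof}
Let $\alpha\in D_i$, $h\in\R^d$ and $z(t)=\nabla_\alpha X(\alpha,t)h$. Then $z'=(z\cdot\nabla)u$, so $(|z|^2)'=2z\cdot Sz=0$ by Lemma \ref{vacuum}. Hence $X(\cdot,t)$ is $1$-Lipschitz on the convex set $\overline{D_i}$. The sets $K_i=X(\overline{D_i},t)$ therefore satisfy $\diam K_i\le\diam D_i$, and they cover $\p W(t)=X(\p W,t)$.

Let $\pi$ be the orthogonal projection onto a line. Since $d\ge2$, each fiber of $\pi$ is connected and unbounded. If it meets the bounded set $W(t)$, it must therefore meet $\p W(t)$. Thus
\[
\pi(W(t))\subset\pi(K_1)\cup\dots\cup\pi(K_N).
\]
The left side is an interval because $W(t)$ is connected, and the right side has measure at most $L$. As the line is arbitrary, the lemma follows.
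\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $y=x-x_0-\bar ut$ and $w=D_ty=u-\bar u$. By \eqref{material} and $\tr\sigma=\nu\dv u-d\,p$,
\begin{align*}
\rho\,D_tw&=\dv\sigma,\\
\rho\,D_t\big(\tfrac12|w|^2+e\big)&=\dv(\sigma w),\\
\rho\,D_t(w\cdot y)+\nu\dv u&=\dv(\sigma y)+\rho|w|^2+d(\gamma-1)\rho e .
\end{align*}
By Lemma \ref{vacuum}, $\sigma$ vanishes in $W(t)$ outside the compact subset $X(\overline V,t)$. So the divergences on the right have integral zero over $W(t)$. In view of \eqref{transport}, the mass of $W(t)$ is $m_0$, and the first two identities together with $D_ty=w$ give
\begin{equation}\label{cons}
\int_{W(t)}\rho w\,dx=\int_{W(t)}\rho y\,dx=0,\qquad
\int_{W(t)}\rho\big(\tfrac12|w|^2+e\big)dx=m_4 .
\end{equation}
Since $\rho e\ge0$, the third identity gives
\begin{equation}\label{virial}
F'(t)\ge c\,m_4>0,\qquad\text{where}\quad F(t)=\int_{W(t)}\rho\,w\cdot y\,dx+\nu|W(t)| .
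\end{equation}
By \eqref{cons}, the point $x_0+\bar ut$ is the centroid of the gas in $W(t)$. Hence
\begin{equation}\label{confine}
|y|\le\diam W(t)\le L\qquad\text{on }W(t).
\end{equation}
For $\Omega=\R^d$, this and \eqref{cont} show that $\tau=\infty$. Finally, $W(t)$ lies in a cube of side $L$, so the Cauchy--Schwarz inequality and \eqref{cons} yield
\[
F(t)\le L\sqrt{2m_0m_4}+\nu L^d\qquad\text{for all }t\ge0.
\]
This contradicts \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A global solution on $\T^d$ lifts to one on $\R^d$, which Theorem \ref{main} forbids.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Any two concentric balls of different radii which contain the support of $\rho_0$ form an isolated mass group.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{boundary}

Everything in Section \ref{cauchy} up to and including \eqref{confine} holds in any domain, for $t<\tau$. To reach the particular constants in \eqref{ts} and \eqref{far}, we sharpen the bounds on the diameter and the volume. Only here do the rigid motions of \cite{XY} appear. We obtain them from the classical reconstruction of a displacement from its strain.

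\begin{lemma}\label{sharp}
For $0\le t<\tau$, one has $|W(t)|=|W|$ and $\diam W(t)=\diam W$.
\end{lemma}

\begin{proof}
Fix $t$, and let $G=W(t)$ and $K=X(\overline V,t)$. Since $S=0$ in $G\setminus K$ and
\[
\p_j\p_ku_i=\p_jS_{ik}+\p_kS_{ij}-\p_iS_{jk},
\]
the field $\mathbf 1_G\nabla^2u$ is supported in $K$. It is thus continuous on $\R^d$ and locally a Hessian, either of $u$ or of $0$. By the Poincar\'e lemma, applied twice, it equals $\nabla^2v$ for some $v\in C^2(\R^d;\R^d)$. The complement of the convex hull $\conv K$ is connected, so after subtracting an affine map we may assume that $v=0$ there. Since $G$ is connected,
\[
u=v+Ax+b\qquad\text{on }\overline G
\]
for some matrix $A$ and vector $b$. Both $v$ and $S$ vanish on the nonempty open set $G\setminus\conv K$, so $A$ is antisymmetric.

The compactly supported $C^1$ functions $\dv v$ and $\mathbf 1_G\dv u$ have the same gradient, and so they coincide. Hence $\int_G\dv u\,dx=\int_{\R^d}\dv v\,dx=0$, and the volume is constant by \eqref{transport}.

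Next, let $x=X(\alpha,t)$ and $x'=X(\beta,t)$ realize the diameter of $\overline G$. Neither point lies in $\conv K$, because that set is contained in the open set $\conv G$, which has the same diameter as $G$. Therefore
\[
(x-x')\cdot\big(u(x,t)-u(x',t)\big)=(x-x')\cdot A(x-x')=0 .
\]
The function $\delta(s)=(\diam W(s))^2$ is locally Lipschitz, and $\delta(s)\ge|X(\alpha,s)-X(\beta,s)|^2$ with equality at $s=t$. Thus $\delta'(t)=0$ at every $t>0$ where the derivative exists, and $\delta$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $r=\diam W+|x_0|$. Since $W\Subset B_{R_1}(0)$, we have $r<2R_1+|x_0|$. By \eqref{confine} and Lemma \ref{sharp}, $|x-\bar ut|\le r$ on $W(t)$. So \eqref{far} and \eqref{cont} imply that $\tau>T^*$.

Set $M(t)=\int_{W(t)}\rho|x-\bar ut|^2dx$. Then $M(0)=m_2$ and $M(t)\le r^2m_0$. As the volume is constant, \eqref{cons} and \eqref{virial} give
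\[
M'(t)=2\int_{W(t)}\rho\,w\cdot y\,dx\ge2m_3+2c\,m_4t .
\]
Integrating and using \eqref{ts}, we find $M(T^*)\ge(2R_1+|x_0|)^2m_0>r^2m_0$, a contradiction.
\end{proof}

\begin{remark}
Suppose that $u$ and $\nabla u$ are continuous up to the boundary and that $u\cdot n=0$ on $\p\Omega$, as for the no-slip and Navier-slip conditions. Then neither \eqref{far} nor Lemma \ref{sharp} is needed. Indeed, if $\tau<\infty$, the paths from $\overline W$ stay bounded by \eqref{confine}, and near $\p\Omega$ they satisfy $|\frac d{dt}\dist(X,\p\Omega)|\le C\dist(X,\p\Omega)$. They therefore remain in a compact subset of $\Omega$, contrary to \eqref{cont}. So $\tau=\infty$, and the proof of Theorem \ref{main} applies as it stands.
\end{remark}

\end{document}
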